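\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathscr{X}_{Q,n}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Wex}{W_{\rm ex}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\gam}{\boldsymbol{\gamma}}

\begin{document}

\title[Genuine Gelfand--Graev modules]{A short proof of the structure theorem for genuine Gelfand--Graev modules}
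\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E50; Secondary 11F70, 20C08}
\keywords{covering groups, pro-$p$ Iwahori--Hecke algebra, Gelfand--Graev representation}

\begin{abstract}
We give a short proof of the theorem of Gao, Gurevich and Karasiewicz on the pro-$p$ and Iwahori components of the Gelfand--Graev representation of a tame cover of a split reductive $p$-adic group. The pro-$p$ component is found by a dimension count on double cosets. The Iwahori component is then found by conjugating with one invertible element of the pro-$p$ Iwahori--Hecke algebra. No Bernstein presentation, Jacquet module or intertwining operator is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a split connected reductive group over a $p$-adic field $F$ with residue field $\kappa$. Fix a Borel subgroup $B=TU$, the corresponding Iwahori subgroup $I$, and a nondegenerate character $\psi$ of conductor $\p$ of the opposite unipotent group $U^-$. The Gelfand--Graev representation ${\rm ind}_{U^-}^G\psi$ governs Whittaker models, and its $I$-fixed vectors form a module over the Iwahori--Hecke algebra. This module is induced from the sign character of the finite Hecke algebra. A proof by Jacquet modules was given by Chan and Savin \cite{CS18}, and their method has been extended to other principal series blocks \cite{MP21} and to non-split groups \cite{Luo26}.

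Now let $\ol G$ be an $n$-fold Brylinski--Deligne cover of $G$ with $p\nmid n$, and let
$$\V={\rm ind}_{\mu_nU^-}^{\ol G}(\epsilon\otimes\psi)$$
be its genuine Gelfand--Graev representation. Whittaker models are no longer unique, and the module $\V^I$ over the genuine Iwahori--Hecke algebra $\HH_I$ is more complicated. Gao, Gurevich and Karasiewicz \cite[Theorem 1.2]{GGK} described it by passing to the pro-$p$ Iwahori subgroup $I_1$ and its genuine Hecke algebra $\HH$. Their proof has three stages:
\begin{enumerate}
\item[(S1)] a Bernstein presentation of $\HH$ is derived from intertwining integrals on the universal principal series;
\item[(S2)] $\V^{I_1}$ is identified with the invariants of a Jacquet module by Bushnell--Kutzko theory, and that Jacquet module is computed;
\item[(S3)] the Bernstein relations show that a certain map into $\V^I$ is triangular for the Bruhat order.
\end{enumerate}
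Buciumas and Patnaik \cite{BP22} gave a second proof, in slightly less generality (see \cite[\S1]{Buc26}), using an algebraic model of $\V^I$ in which Gauss sums appear as parameters. An analogue for simple types of covers of ${\rm GL}_r$ is due to Zou \cite{Zou25}, again by way of Jacquet modules.

The purpose of this paper is to prove the full theorem without any of (S1)--(S3). We assume only the classical double coset decompositions of the linear group $G$ and two basic properties of the cover.

\subsection{Main results}
These inputs are stated in \S\ref{S:pre}. In \S\ref{S:H} we prove that the standard elements $\T_g\in\HH$ satisfy the braid relations and are invertible. In \S\ref{S:GG} we deduce the theorem below.

To state it, let $\HH_\kappa\subset\HH$ be the subalgebra supported on the hyperspecial maximal compact subgroup, and let $\V_\kappa=({\rm Ind}_{U^-_\kappa}^{G_\kappa}\psi)^{U_\kappa}$. Let $Y$ be the cocharacter lattice. The cover determines a finite quotient $\X=Y/Y_{Q,n}$ and an embedding $\varphi$ of $\X$ into the character group of $T_\kappa$. Each orbit $\OO$ of the Weyl group $W$ on these characters gives a summand $\V_{\kappa,\OO}$ of $\V_\kappa$.

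\begin{thm}[Theorem \ref{T:prop}, Corollary \ref{C:dec}, Theorem \ref{T:split}]\label{T:main}
Let $\ol G$ be as above.
\begin{enumerate}
\item[(i)] Convolution defines an isomorphism of $\HH$-modules
$$\gam:\V_\kappa\otimes_{\HH_\kappa}\HH\longrightarrow\V^{I_1}.$$
\item[(ii)] Put $\V^I_\OO=\gam(\V_{\kappa,\OO}\otimes_{\HH_\kappa}\HH\one_I)$, where $\one_I$ is the unit of $\HH_I$. Then
$$\V^I=\bigoplus_{\OO\subset\X}\V^I_\OO,$$
the sum being over the $W$-orbits in $\X$.
\item[(iii)] Suppose that $\OO\subset\X$ is splitting, that is, it admits a $W$-equivariant section $\OO\to Y$. Let $y$ be the dominant element in the image of the section. Then there are natural isomorphisms of $\HH_I$-modules
$$\varepsilon_y\otimes_{\HH_{I,y}}\HH_I\longrightarrow\V_{\kappa,\OO}\otimes_{\HH_\kappa}\HH\one_I\xrightarrow{\ \gam\ }\V^I_\OO.$$
Here $\HH_{I,y}\subset\HH_I$ is the Hecke algebra of the parabolic subgroup $W_y={\rm Stab}_W(y)$, and $\varepsilon_y$ is its sign character.
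\end{enumerate}
\end{thm}

For (i), only the double cosets $U^-dI$ with $d$ minimal in its $W$-coset can support a function in $\V^{I_1}$. Each supports a space of dimension at most $\dim\V_\kappa$, and the invertible element $\T_d$ maps $\V_\kappa$ into that space.

For (iii), the module $\V_{\kappa,\OO}$ is induced from a character of $c\HH_\kappa c$, where $c$ is the idempotent attached to $\varphi(y)$. If $\s_y\in\ol G$ lifts $y(\varpi)$, with $\varpi$ a uniformizer, then
$$\T_{\s_y}^{-1}\,c\,\T_{\s_y}=\one_I .$$
So conjugation by $\T_{\s_y}$ turns $c\HH_\kappa c$ into a subalgebra of $\HH_I$, and $\V^I_\OO$ is induced from a character of this subalgebra. This holds for every orbit (Theorem \ref{T:all}). For a splitting orbit the subalgebra is $\HH_{I,y}$, because $\T_{\s_y}$ commutes with $\T_\alpha$ whenever the simple root $\alpha$ vanishes on $y$.

Several ingredients are known. For linear groups, the indexing of Iwahori-fixed Whittaker functions by minimal coset representatives appears in Arkhipov--Bezrukavnikov \cite[\S1]{AB09}, and the character sum that produces the sign appears in \cite{CS18}. Proposition \ref{P:braid} and Lemmas \ref{L:conj} and \ref{L:fin} have counterparts in \cite{GGK}, whose treatment of $\HH$ follows \cite{IM65,Vig16}; we prove them here from the beginning. That invertible elements of $\HH$ link the idempotents in one orbit is observed in \cite[\S4.2]{GGK}, and related ideas occur in \cite{GW26,Kar26}. Our contribution is to show that invertibility, together with the commutation in Lemma \ref{L:comm}, replaces all of (S1)--(S3). The presentations of $\HH$ and the applications in \cite{GGK} are not treated here.

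\section{Preliminaries}\label{S:pre}

\subsection{Algebraic groups}
Let $O_F\supset\p=\varpi O_F$ be the ring of integers of $F$ and its maximal ideal, and put $q=|\kappa|$. Let $\mathbf G$ be a split connected reductive group over $O_F$, with split maximal torus $\mathbf T$ and opposite Borel subgroups $\mathbf B=\mathbf{TU}$ and $\mathbf{TU}^-$. We write $G,T,U,\dots$ for the $F$-points and $G_\kappa,T_\kappa,U_\kappa,\dots$ for the $\kappa$-points. Put
$$K=\mathbf G(O_F),\qquad T_0=\mathbf T(O_F),\qquad N=N_G(T).$$
The preimages of $B_\kappa$ and $U_\kappa$ in $K$ are $I$ and $I_1$. Thus $I_1$ is a pro-$p$ group, $I=I_1T_0$, and $I/I_1=T_\kappa$.

Let $\Phi\supset\Phi_+\supset\Delta$ be the roots, the positive roots and the simple roots. Fix a Chevalley system $\{e_\alpha\}_{\alpha\in\Phi}$. For $w\in W$, the symbol $\dot w$ denotes a representative in $N\cap K$. For the simple reflection $w_\alpha$ we take
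$$\dot w_\alpha=e_\alpha(1)e_{-\alpha}(-1)e_\alpha(1).$$

\subsection{Affine roots and double cosets}\label{SS:aff}
An affine root is an affine function $a=\alpha+k$ on $Y\otimes\mathbb R$ with $\alpha\in\Phi$ and $k\in\Z$. Put $U_a=e_\alpha(\p^k)$; in particular $U_\alpha=e_\alpha(O_F)$. We write $a>0$ if $a$ is positive on the fundamental alcove, which is equivalent to $U_a\subset I$.

The group $\Wex=N/T_0=Y\rtimes W$ permutes the affine roots by $gU_ag^{-1}=U_{g(a)}$. Here $y\in Y$ is the class of $y(\varpi)$, and it sends $\alpha+k$ to $\alpha+k+\langle\alpha,y\rangle$. The length $\ell(w)=\ell(w^{-1})$ is the number of $a>0$ with $w(a)<0$. Each $w\in\Wex$ is the product of an element of length zero and $\ell(w)$ simple affine reflections. For $\alpha\in\Delta$ we have $\ell(ww_\alpha)=\ell(w)+1$ if $w(\alpha)>0$. Set
$$\D=\{d\in\Wex:\ d^{-1}(\alpha)>0\text{ for all }\alpha\in\Delta\}.$$
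If $d\in\D$, then $d^{-1}(\beta)>0$ for all $\beta\in\Phi_+$.

We use the following classical facts. For (G1) see \cite[\S\S1.10, 5.12]{Hum90}; for (G2)--(G4) see \cite[\S2]{IM65} and \cite[\S\S3.1, 3.3]{Tit79}; for (G5) see \cite[Chapter 2]{Car85}.
\begin{enumerate}
\item[(G1)] Each element of $\Wex$ is uniquely $wd$ with $w\in W$ and $d\in\D$, and $\ell(wd)=\ell(w)+\ell(d)$. In particular $W\cap\D=\{1\}$.
\item[(G2)] $G=\bigsqcup_{w\in\Wex}IwI=\bigsqcup_{w\in\Wex}U^-wI$, and $K=\bigsqcup_{w\in W}IwI$.
\item[(G3)] $|IwI/I|=q^{\ell(w)}$, and $IsIsI=I\cup IsI$ for each simple affine reflection $s$.
\item[(G4)] $I=(U^-\cap I)\,T_0\,(U\cap I)$, and $U\cap I$ is generated by the $U_\beta$ with $\beta\in\Phi_+$.
\item[(G5)] $G_\kappa=\bigsqcup_{w\in W}U_\kappa^-wB_\kappa$, and the product map $U^-_\kappa\times T_\kappa\times U_\kappa\to G_\kappa$ is injective. For $\alpha\in\Delta$ we have $U_\kappa\dot w_\alpha U_\kappa=\bigsqcup_{u\in\kappa}U_\kappa\dot w_\alpha e_\alpha(u)$.
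\end{enumerate}

\subsection{Tame covers}\label{SS:cov}
Assume that $p\nmid n$ and that $F$ contains the group $\mu_n$ of all $n$-th roots of unity. Fix an embedding $\epsilon:\mu_n\hookrightarrow\C^\times$. Let $\ol G$ be an $n$-fold Brylinski--Deligne cover of $G$, with $W$-invariant quadratic form $Q$ on $Y$ and associated bilinear form $B_Q$. The preimage of a subset $S\subset G$ is denoted by $\ol S$. As in \cite{GGK}, we work with a cover that splits over $K$, and we fix a splitting. We need two properties of $\ol G$ (see \cite[Appendix I]{MW95} and \cite[\S3]{BD01}).
\begin{enumerate}
\item[(C1)] The cover splits canonically over unipotent subgroups, compatibly with conjugation by $\ol G$.
\item[(C2)] For $y,z\in Y$ and $a,b\in F^\times$, the commutator of any lifts of $y(a)$ and $z(b)$ is $(a,b)_n^{B_Q(y,z)}$, where $(-,-)_n$ is the Hilbert symbol.
\end{enumerate}
A pro-$p$ group has no nontrivial homomorphism to $\mu_n$. Hence the canonical splitting and the splitting of $K$ agree on $U\cap K$ and on $U^-\cap K$. We therefore regard $K$, $U$, $U^-$ and their subgroups as subgroups of $\ol G$.

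\begin{lm}\label{L:p}
Every pro-$p$ subgroup of $\ol I$ lies in $I_1$. In particular, $\ol I\cap gI_1g^{-1}\subset I_1$ for all $g\in\ol G$.
\end{lm}
\begin{proof}
The quotient $\ol I/I_1=\mu_n\times T_\kappa$ has order prime to $p$.
\end{proof}

Let $\widehat T_\kappa={\rm Hom}(T_\kappa,\C^\times)$, with $W$ acting by ${}^w\chi(h)=\chi(\dot w^{-1}h\dot w)$. For $y\in Y$ choose a lift $\s_y\in\ol G$ of $y(\varpi)$, and put
$$\varphi(y)(h)=\epsilon(h\,\s_y\,h^{-1}\s_y^{-1}),\qquad h\in T_0.$$
By (C2),
\begin{equation}\label{E:phi}
\varphi(y)(z(u))=\epsilon\big((u,\varpi)_n\big)^{B_Q(y,z)},\qquad z\in Y,\ u\in O_F^\times.
\end{equation}
The tame symbol $u\mapsto(u,\varpi)_n$ factors through a surjection $\kappa^\times\to\mu_n$. So $\varphi:Y\to\widehat T_\kappa$ is a $W$-equivariant homomorphism with kernel
$$Y_{Q,n}=\{y\in Y:\ B_Q(y,Y)\subset n\Z\}.$$
We identify $\X=Y/Y_{Q,n}$ with $\varphi(Y)$, and write $\hat y$ for the class of $y$. Stabilizers in $W$ are denoted by $W_y$, $W_{\hat y}$ and $W_\chi$. Thus $W_{\hat y}=W_{\varphi(y)}$.

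\section{The pro-$p$ Iwahori--Hecke algebra}\label{S:H}

Let $\HH$ be the space of compactly supported $I_1$-bi-invariant functions $f:\ol G\to\C$ with $f(\zeta g)=\epsilon(\zeta)f(g)$ for $\zeta\in\mu_n$. It is an algebra under
$$(f*f')(x)=\int_{\ol G}f(xz^{-1})f'(z)\,dz,\qquad {\rm vol}(\mu_nI_1)=1.$$
The same formula defines a right action of $\HH$ on all $\epsilon$-genuine right $I_1$-invariant functions $f$. We omit the $*$ in products within $\HH$. For $g\in\ol N$, let $\ell(g)$ be the length of its image in $\Wex$.

\subsection{Braid relations and invertibility}

\begin{lm}\label{L:coset}
Let $g\in\ol N$. The sets $\zeta I_1gI_1$ with $\zeta\in\mu_n$ are pairwise disjoint, and
$$|I_1gI_1/I_1|=|I_1\backslash I_1gI_1|=q^{\ell(g)}.$$
\end{lm}
\begin{proof}
Suppose that $\zeta xg=gx'$ with $x,x'\in I_1$. Then $\zeta x\in\ol I\cap gI_1g^{-1}\subset I_1$, so $\zeta=1$.

Since $I=I_1T_0$ and $N$ normalizes $T_0$, the group $I_1$ acts transitively on $\ol Ig\ol I/\ol I$. This set has $q^{\ell(g)}$ elements by (G3). The stabilizer of $g\ol I$ is $I_1\cap g\ol Ig^{-1}$, which equals $I_1\cap gI_1g^{-1}$ by Lemma \ref{L:p}. Hence $|I_1gI_1/I_1|=q^{\ell(g)}$. The other count follows on replacing $g$ by $g^{-1}$.
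\end{proof}

So for $g\in\ol N$ there is a unique $\T_g\in\HH$ supported on $\mu_nI_1gI_1$ with $\T_g(g)=1$. It satisfies $\T_{\zeta g}=\epsilon(\zeta)^{-1}\T_g$ and
\begin{equation}\label{E:act}
(f*\T_g)(x)=\sum_{z\in I_1\backslash I_1gI_1}f(xz^{-1}).
\end{equation}
The element $\T_1$ is the unit of $\HH$. The $\T_g$ with $g$ above a given $w\in\Wex$ span the functions in $\HH$ supported on $\ol{IwI}$. By (G2), the $\T_g$ span $\HH$.

\begin{prop}\label{P:braid}
Let $g,g'\in\ol N$.
\begin{enumerate}
\item[(i)] If $\ell(gg')=\ell(g)+\ell(g')$, then $\T_g\T_{g'}=\T_{gg'}$.
\item[(ii)] $\T_g$ is invertible in $\HH$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $z_i$ and $z'_j$ represent $I_1\backslash I_1gI_1$ and $I_1\backslash I_1g'I_1$. The cosets $I_1z_iz'_j$ cover $I_1gI_1g'I_1$, and hence cover $I_1gg'I_1$. By Lemma \ref{L:coset}, the number of pairs $(i,j)$ equals $|I_1\backslash I_1gg'I_1|$. So the $z_iz_j'$ form a system of representatives for $I_1\backslash I_1gg'I_1$, and the claim follows from \eqref{E:act}.

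(ii) If $\ell(g)=0$, then $\T_{g^{-1}}$ is the inverse by (i). By (i) again, it remains to treat $g$ above a simple affine reflection $s$. The support of $\T_g\T_{g^{-1}}$ lies in $\mu_nI_1gI_1g^{-1}I_1$. This set is contained in $\ol I\cup\ol{IsI}$ by (G3), and it meets $\ol I$ only in $\mu_nI_1$ by Lemma \ref{L:p}. By \eqref{E:act}, the value of $\T_g\T_{g^{-1}}$ at $1$ is a sum of $q$ terms equal to $1$. The part supported on $\ol{IsI}$ is a linear combination of the elements $\T_{gh}=\T_g\T_h$ with $h\in T_0$. Thus
$$\T_g\T_{g^{-1}}=q+\T_gb\quad\text{for some }b\in\HH,$$
and $q^{-1}(\T_{g^{-1}}-b)$ is a right inverse of $\T_g$. The same argument with $\T_{hg}=\T_h\T_g$ gives $\T_{g^{-1}}\T_g=q+b'\T_g$, and hence a left inverse.
\end{proof}

For $\alpha\in\Delta$ put $\T_\alpha=\T_{\dot w_\alpha}$.

\begin{lm}\label{L:comm}
Let $\alpha\in\Delta$ and $y\in Y$ satisfy $\langle\alpha,y\rangle=0$. Then $\T_{\s_y}\T_\alpha=\T_\alpha\T_{\s_y}$.
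\end{lm}
\begin{proof}
The element $y(\varpi)$ centralizes $e_{\pm\alpha}(F)$, so $\s_y$ commutes with $\dot w_\alpha$ by (C1). Since $y$ fixes the affine root $\alpha$, we have $\ell(\s_y\dot w_\alpha)=\ell(\s_y)+1$. By Proposition \ref{P:braid}(i), both products equal $\T_{\s_y\dot w_\alpha}$.
\end{proof}

\subsection{Idempotents}
The map $h\mapsto\T_h$ on $T_0$ factors through $T_\kappa$ and embeds $\C[T_\kappa]$ in $\HH$. The elements
$$c(\chi)=\frac1{|T_\kappa|}\sum_{h\in T_\kappa}\chi(h)\T_h,\qquad\chi\in\widehat T_\kappa,$$
are orthogonal idempotents with sum $1$. Let $\one_I$ be the one attached to the trivial character. The genuine Iwahori--Hecke algebra is $\HH_I=\one_I\HH\one_I$.

Every element of $\ol N$ has the form $\zeta\s_y\dot w$ with $\zeta\in\mu_n$, $y\in Y$ and $\dot w\in N\cap K$.

\begin{lm}\label{L:conj}
For $g=\zeta\s_y\dot w$ and $\chi\in\widehat T_\kappa$ we have
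$$\T_g\,c(\chi)=c(\varphi(y)\cdot{}^w\chi)\,\T_g.$$
\end{lm}
\begin{proof}
Let $h\in T_0$ and put $h'=\dot wh\dot w^{-1}\in T_0$. Then $ghg^{-1}=\s_yh'\s_y^{-1}$, so $\T_{ghg^{-1}}=\varphi(y)(h')\T_{h'}$. By Proposition \ref{P:braid}(i),
$$\T_g\T_h=\T_{gh}=\T_{ghg^{-1}}\T_g=\varphi(y)(h')\,\T_{h'}\T_g.$$
Multiply by $\chi(h)={}^w\chi(h')$ and average over $T_\kappa$.
\end{proof}

Let $\HH_\kappa\subset\HH$ be the subalgebra of functions supported on $\ol K$. It is spanned by the $\T_h\T_{\dot w}$ with $h\in T_0$ and $w\in W$. Restriction to $K$ identifies it with the Hecke algebra of $(G_\kappa,U_\kappa)$. For $w\in W$ put
$$\T^I_w=\one_I\T_{\dot w}=\T_{\dot w}\one_I.$$
These elements form the standard basis of the finite Hecke algebra $\HH_W=\one_I\HH_\kappa\one_I$. Suppose that $W_y$ is generated by simple reflections. Then $\HH_{I,y}\subset\HH_W$ denotes the subalgebra spanned by the $\T^I_w$ with $w\in W_y$, and its sign character is $\varepsilon_y(\T_w^I)=(-1)^{\ell(w)}$.

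\section{The Gelfand--Graev representation}\label{S:GG}

Let $\psi$ be a nondegenerate character of $U^-$ of conductor $\p$. Thus $\psi$ is trivial on $U^-\cap I$, and nontrivial on $U_{-\alpha}=e_{-\alpha}(O_F)$ for each $\alpha\in\Delta$. The space $\V$ consists of the smooth functions on $\ol G$, compactly supported modulo $U^-$, such that
$$f(\zeta ug)=\epsilon(\zeta)\psi(u)f(g),\qquad\zeta\in\mu_n,\ u\in U^-.$$
For $w\in\Wex$, let $\V(w)\subset\V^{I_1}$ be the subspace of functions supported on $\ol{U^-wI}$. This set is a union of at most $|T_\kappa|$ double cosets $\mu_nU^-gI_1$, with $g\in\ol N$ above $w$. So (G2) gives
\begin{equation}\label{E:cells}
\V^{I_1}=\bigoplus_{w\in\Wex}\V(w),\qquad\dim\V(w)\leqslant|T_\kappa|.
\end{equation}

\begin{lm}\label{L:supp}
If $w\notin\D$, then $\V(w)=0$.
\end{lm}
\begin{proof}
Choose $\alpha\in\Delta$ with $w^{-1}(-\alpha)>0$, and let $g\in\ol N$ lie above $w$. Then $g^{-1}U_{-\alpha}g$ is a pro-$p$ subgroup of $\ol I$, so it lies in $I_1$. For $f\in\V(w)$ and $u\in U_{-\alpha}$ we get
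$$\psi(u)f(g)=f(g\cdot g^{-1}ug)=f(g).$$
Since $\psi$ is nontrivial on $U_{-\alpha}$, it follows that $f(g)=0$.
\end{proof}

\subsection{The finite Gelfand--Graev module}
The restriction of $\psi$ to $U^-\cap K$ descends to $U_\kappa^-$, and we put $\V_\kappa=({\rm Ind}_{U_\kappa^-}^{G_\kappa}\psi)^{U_\kappa}$. Inflate $f\in\V_\kappa$ to $K$ and extend it to $\ol G$ by
$$f(\zeta uk)=\epsilon(\zeta)\psi(u)f(k),\qquad f=0\text{ outside }\mu_nU^-K.$$
This is well defined because $\mu_nU^-\cap K=U^-\cap K$. It identifies $\V_\kappa$, as an $\HH_\kappa$-module, with the functions in $\V^{I_1}$ supported on $\mu_nU^-K$; the inverse map is restriction to $K$. By (G5), $U^-K$ is the union of the $U^-wI$ with $w\in W$. Since $W\cap\D=\{1\}$, Lemma \ref{L:supp} gives $\V_\kappa=\V(1)$.

For $\chi\in\widehat T_\kappa$, let $v_\chi\in\V_\kappa$ be the function supported on $U_\kappa^-T_\kappa U_\kappa$ with $v_\chi(uhu')=\psi(u)\chi(h)$. These functions are linearly independent, so they form a basis by \eqref{E:cells}. As $v_\chi*\T_h=\chi(h)^{-1}v_\chi$, we obtain
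\begin{equation}\label{E:line}
\dim\V_\kappa=|T_\kappa|,\qquad\V_\kappa*c(\chi)=\C v_\chi.
\end{equation}
Lemma \ref{L:conj} and the invertibility of $\T_{\dot w}$ now show that
\begin{equation}\label{E:perm}
v_\chi*\T_{\dot w}\in\C^\times v_{\chi'},\qquad\text{where }\chi'={}^{w^{-1}}\chi.
\end{equation}
Hence we have a decomposition of $\HH_\kappa$-modules
$$\V_\kappa=\bigoplus_{\OO\subset\widehat T_\kappa}\V_{\kappa,\OO},\qquad\V_{\kappa,\OO}=\bigoplus_{\chi\in\OO}\C v_\chi,$$
over the $W$-orbits $\OO$. By \eqref{E:line}, the algebra $\HH_{\kappa,\chi}=c(\chi)\HH_\kappa c(\chi)$ acts on $\C v_\chi$ by a character, which we call $\tau_\chi$.

\begin{lm}\label{L:fin}
Let $\chi\in\widehat T_\kappa$ have orbit $\OO$, and write $c=c(\chi)$.
\begin{enumerate}
\item[(i)] The elements $c\T_{\dot w}$ with $w\in W_\chi$ form a basis of $\HH_{\kappa,\chi}$.
\item[(ii)] The map $\tau_\chi\otimes_{\HH_{\kappa,\chi}}c\HH_\kappa\to\V_{\kappa,\OO}$, $1\otimes a\mapsto v_\chi*a$, is an isomorphism.
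\item[(iii)] If $\alpha\in\Delta$ and $\chi\circ\alpha^\vee$ is trivial, then $v_\chi*\T_\alpha=-v_\chi$.
\end{enumerate}
\end{lm}
\begin{proof}
(i) The elements $c\T_{\dot w}$ with $w\in W$ span $c\HH_\kappa$. They are nonzero and have disjoint supports, so they form a basis. By Lemma \ref{L:conj}, $c\T_{\dot w}c$ equals $c\T_{\dot w}$ if $w\in W_\chi$, and is zero otherwise.

(ii) Let $w_1,\dots,w_m$ represent $W_\chi\backslash W$. If $w\in W_\chi w_j$, then $c\T_{\dot w}\T_{\dot w_j}^{-1}$ commutes with $c$ by Lemma \ref{L:conj}. It lies in $\HH_\kappa$, because $\T_{\dot w_j}$ is an invertible element of $\HH$ lying in that finite-dimensional subalgebra. Hence $c\T_{\dot w}\in\HH_{\kappa,\chi}\T_{\dot w_j}$, and the $m$ elements $1\otimes c\T_{\dot w_j}$ span the source. By \eqref{E:perm}, their images form a basis of $\V_{\kappa,\OO}$.

(iii) The hypothesis implies ${}^{w_\alpha}\chi=\chi$, so $v_\chi*\T_\alpha$ is a multiple of $v_\chi$. By \eqref{E:act} and (G5), its value at $1$ is $\sum_{u\in\kappa}v_\chi(e_\alpha(u)\dot w_\alpha^{-1})$. The term $u=0$ vanishes. For $u\neq0$, a computation in ${\rm SL}_2(\kappa)$ gives
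$$e_\alpha(u)\dot w_\alpha^{-1}=e_{-\alpha}(u^{-1})\,\alpha^\vee(u)\,e_\alpha(-u^{-1}).$$
So the value is $\sum_{u\in\kappa^\times}\psi(e_{-\alpha}(u^{-1}))=-1$.
\end{proof}

\subsection{The pro-$p$-fixed vectors}

\begin{thm}\label{T:prop}
The map $\gam:\V_\kappa\otimes_{\HH_\kappa}\HH\to\V^{I_1}$, $v\otimes a\mapsto v*a$, is an isomorphism of $\HH$-modules.
\end{thm}
\begin{proof}
For each $d\in\D$ fix a representative $\dot d\in\ol N$. We have $d^{-1}(\beta)>0$ for all $\beta\in\Phi_+$, so (G4) gives
$$U^-I\cdot IdI=U^-T_0(U\cap I)dI=U^-dI$$
in $G$. Therefore convolution with $\T_{\dot d}$ maps $\V_\kappa=\V(1)$ into $\V(d)$. This map is injective because $\T_{\dot d}$ is invertible. It is then bijective, because $\dim\V(d)\leqslant\dim\V_\kappa$ by \eqref{E:cells} and \eqref{E:line}.

By \eqref{E:cells} and Lemma \ref{L:supp}, it follows that the composite
$$\bigoplus_{d\in\D}\V_\kappa\longrightarrow\V_\kappa\otimes_{\HH_\kappa}\HH\xrightarrow{\ \gam\ }\V^{I_1}$$
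is bijective, where the first arrow sends $(v_d)$ to $\sum_dv_d\otimes\T_{\dot d}$. The first arrow is surjective, since (G1) and the braid relations give $\HH=\sum_{d\in\D}\HH_\kappa\T_{\dot d}$. Hence $\gam$ is bijective.
\end{proof}

\subsection{The Iwahori-fixed vectors}
For a $W$-orbit $\OO\subset\widehat T_\kappa$, define the $\HH_I$-module
$$\V^I_\OO=\gam(\V_{\kappa,\OO}\otimes_{\HH_\kappa}\HH\one_I).$$

\begin{cor}\label{C:dec}
We have $\V^I_\OO\neq0$ if and only if $\OO\subset\X$. Moreover $\V^I=\bigoplus_{\OO\subset\X}\V^I_\OO$.
\end{cor}
\begin{proof}
Since $\V^I=\V^{I_1}*\one_I$, Theorem \ref{T:prop} shows that $\V^I$ is the direct sum of the $\V^I_\OO$ over all orbits in $\widehat T_\kappa$. The space $\V^I_\OO$ is spanned by the vectors $v_\chi*\T_g\one_I$ with $\chi\in\OO$ and $g=\zeta\s_y\dot w$. By Lemma \ref{L:conj},
$$v_\chi*\T_g\one_I=v_\chi*c(\varphi(y))\T_g.$$
As $\T_g$ is invertible, this is nonzero exactly when $\chi=\varphi(y)$.
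\end{proof}

Now let $y\in Y$ be arbitrary, and put $\chi=\varphi(y)$. Lemma \ref{L:conj} gives
\begin{equation}\label{E:key}
\T_{\s_y}^{-1}\,c(\chi)\,\T_{\s_y}=\one_I.
\end{equation}
Consequently
$$\B_y=\T_{\s_y}^{-1}\,\HH_{\kappa,\chi}\,\T_{\s_y}$$
is a subalgebra of $\HH_I$ with unit $\one_I$. It has dimension $|W_{\hat y}|$, and it carries the character $\sigma_y(b)=\tau_\chi(\T_{\s_y}b\,\T_{\s_y}^{-1})$.

\begin{thm}\label{T:all}
Let $y\in Y$, and let $\OO$ be the $W$-orbit of $\hat y$. Then
$$\sigma_y\otimes_{\B_y}\HH_I\longrightarrow\V_{\kappa,\OO}\otimes_{\HH_\kappa}\HH\one_I,\qquad 1\otimes a\longmapsto v_{\varphi(y)}\otimes\T_{\s_y}a,$$
is an isomorphism of $\HH_I$-modules.
\end{thm}
\begin{proof}
Write $\chi=\varphi(y)$, $c=c(\chi)$ and $t=\T_{\s_y}$. By \eqref{E:key},
$$c\HH\one_I=t\one_It^{-1}\HH\one_I=t\HH_I.$$
So $a\mapsto ta$ is an isomorphism $\HH_I\to c\HH\one_I$ of right $\HH_I$-modules. It turns left multiplication by $b\in\B_y$ into left multiplication by $tbt^{-1}\in\HH_{\kappa,\chi}$. Therefore
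\begin{align*}
\sigma_y\otimes_{\B_y}\HH_I&\simeq\tau_\chi\otimes_{\HH_{\kappa,\chi}}c\HH\one_I\\
&\simeq\big(\tau_\chi\otimes_{\HH_{\kappa,\chi}}c\HH_\kappa\big)\otimes_{\HH_\kappa}\HH\one_I\\
&\simeq\V_{\kappa,\OO}\otimes_{\HH_\kappa}\HH\one_I.
\end{align*}
The second step holds because $c$ is an idempotent of $\HH_\kappa$, and the third is Lemma \ref{L:fin}(ii). The composite is the stated map.
\end{proof}

\subsection{Splitting orbits}

\begin{dfn}
A $W$-orbit $\OO\subset\X$ is \emph{splitting} if the projection $Y\to\X$ has a $W$-equivariant section over $\OO$.
\end{dfn}

The image of such a section is a $W$-orbit in $Y$, so it contains a unique dominant element $y$. Equivariance gives $W_y=W_{\hat y}$. Since $y$ is dominant, $W_y$ is generated by simple reflections \cite[\S1.12]{Hum90}. So the next theorem applies to $y$, and it completes the proof of Theorem \ref{T:main}.

\begin{thm}\label{T:split}
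Let $y\in Y$, and suppose that $W_{\hat y}=W_y$ and that this group is generated by simple reflections. Then $\B_y=\HH_{I,y}$ and $\sigma_y=\varepsilon_y$. Hence, for the orbit $\OO$ of $\hat y$, there are isomorphisms of $\HH_I$-modules
$$\varepsilon_y\otimes_{\HH_{I,y}}\HH_I\longrightarrow\V_{\kappa,\OO}\otimes_{\HH_\kappa}\HH\one_I\xrightarrow{\ \gam\ }\V^I_\OO,$$
the first given by $1\otimes a\mapsto v_{\varphi(y)}\otimes\T_{\s_y}a$.
\end{thm}
\begin{proof}
Keep the notation $\chi,c,t$ of the previous proof, so that $W_\chi=W_y$. Each $w\in W_y$ has a reduced expression $w=w_{\alpha_1}\cdots w_{\alpha_k}$ in which every $w_{\alpha_i}$ fixes $y$, that is, $\langle\alpha_i,y\rangle=0$. Take $\dot w=\dot w_{\alpha_1}\cdots\dot w_{\alpha_k}$. Then $\T_{\dot w}=\T_{\alpha_1}\cdots\T_{\alpha_k}$ commutes with $t$ by Lemma \ref{L:comm}. So \eqref{E:key} gives
$$t^{-1}(c\T_{\dot w})\,t=\one_I\T_{\dot w}=\T^I_w.$$
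By Lemma \ref{L:fin}(i), this proves $\B_y=\HH_{I,y}$.

The form $B_Q$ is $W$-invariant, and $w_{\alpha_i}$ fixes $y$ and negates $\alpha_i^\vee$. Hence $B_Q(y,\alpha_i^\vee)=0$, and $\chi\circ\alpha_i^\vee$ is trivial by \eqref{E:phi}. Lemma \ref{L:fin}(iii) now yields
$$\sigma_y(\T^I_w)=\tau_\chi(c\T_{\dot w})=(-1)^k=\varepsilon_y(\T^I_w).$$
The two isomorphisms follow from Theorems \ref{T:all} and \ref{T:prop}.
\end{proof}

\begin{rmk}
In \cite{GGK}, the first map of Theorem \ref{T:split} is written with a Bernstein element $\Theta_{\s_y}$ in place of $\T_{\s_y}$. For dominant $y$ these elements are proportional, so the maps agree up to a nonzero constant.

We have ordered the commutator defining $\varphi$ so that Lemma \ref{L:conj} takes the same form as in \cite{GGK}. The opposite order relabels $\OO$ as $-\OO$. This does not affect the description of the modules, since Theorem \ref{T:split} applies equally to $y$ and $-y$, and $W_{-y}=W_y$.
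\end{rmk}

\begin{rmk}
Theorem \ref{T:all} also covers the non-splitting orbits. For those we do not express $\B_y$ in terms of the standard generators of $\HH_I$.
\end{rmk}

\begin{thebibliography}{Hum90}

\bibitem[AB09]{AB09} S. Arkhipov and R. Bezrukavnikov, \emph{Perverse sheaves on affine flags and Langlands dual group}, Israel J. Math. \textbf{170} (2009), 135--183.

\bibitem[BD01]{BD01} J.-L. Brylinski and P. Deligne, \emph{Central extensions of reductive groups by $\mathbf K_2$}, Publ. Math. IH\'ES \textbf{94} (2001), 5--85.

\bibitem[Buc26]{Buc26} V. Buciumas, \emph{Quantum and $\imath$quantum dualities for metaplectic Gelfand--Graev spaces}, arXiv:2612.16767.

\bibitem[BP22]{BP22} V. Buciumas and M. Patnaik, \emph{Metaplectic covers of $p$-adic groups and quantum groups at roots of unity}, arXiv:2211.03724.

\bibitem[Car85]{Car85} R. W. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

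\bibitem[CS18]{CS18} K. Y. Chan and G. Savin, \emph{Iwahori component of the Gelfand--Graev representation}, Math. Z. \textbf{288} (2018), 125--133.

\bibitem[GGK]{GGK} F. Gao, N. Gurevich and E. Karasiewicz, \emph{Genuine pro-$p$ Iwahori--Hecke algebras, Gelfand--Graev representations, and some applications}, J. Eur. Math. Soc. \textbf{28} (2026), 925--1008. References are to the April 2022 version, arXiv:2204.13053.

\bibitem[GW26]{GW26} F. Gao and R. Wang, \emph{Geometric wavefront sets of genuine Iwahori-spherical representations}, arXiv:2601.15670.

\bibitem[Hum90]{Hum90} J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem[IM65]{IM65} N. Iwahori and H. Matsumoto, \emph{On some Bruhat decomposition and the structure of the Hecke rings of $\mathfrak p$-adic Chevalley groups}, Publ. Math. IH\'ES \textbf{25} (1965), 5--48.

\bibitem[Kar26]{Kar26} E. Karasiewicz, \emph{High degree covers and genericity}, arXiv:2611.13988.

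\bibitem[Luo26]{Luo26} Y. Luo, \emph{Iwahori component of the Gelfand--Graev representation for reductive groups}, arXiv:2607.17163.

\bibitem[MP21]{MP21} M. Mishra and B. Pattanayak, \emph{Principal series component of Gelfand--Graev representation}, Proc. Amer. Math. Soc. \textbf{149} (2021); arXiv:2010.13341.

\bibitem[MW95]{MW95} C. M\oe glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge University Press, 1995.

\bibitem[Tit79]{Tit79} J. Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. \textbf{33}, Part 1, Amer. Math. Soc., 1979, 29--69.

\bibitem[Vig16]{Vig16} M.-F. Vign\'eras, \emph{The pro-$p$-Iwahori Hecke algebra of a reductive $p$-adic group I}, Compos. Math. \textbf{152} (2016), 693--753.

\bibitem[Zou25]{Zou25} J. Zou, \emph{Gelfand--Graev representation as a Hecke algebra module of simple types of a finite central cover of ${\rm GL}(r)$}, arXiv:2502.07262.

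\end{thebibliography}

\end{document}
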